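# A short proof of the lower limit theorem for tails of randomly stopped sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denisov, Foss and Korshunov showed that $\liminf_{x\to\infty}\overline{F^{*\tau}}(x)/\overline F(x)=\mathbf E\tau$ for every heavy-tailed distribution $F$ on $[0,\infty)$ and every light-tailed counting variable $\tau$. We prove this in a few lines by comparing two truncated exponential moments. The same comparison identifies the limit of the ratio when it exists, and also covers the known conditions involving the tail or a power moment of $\tau$.

*Keywords:* convolution tail; heavy-tailed distribution; lower limit; random sum; truncation.

## 1. Introduction

Consider independent non-negative random variables $\xi,\xi_1,\xi_2,\ldots$ with the same distribution $F$, and suppose that $\overline F(x)=\mathbf P\{\xi>x\}$ never vanishes. Write $S_n=\xi_1+\cdots+\xi_n$, with $S_0=0$. Take a random variable $\tau$ with values in $\{0,1,2,\ldots\}$, independent of the summands, and let $F^{*\tau}$ be the distribution of $S_\tau$. We use the notation

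$$\varphi(\gamma)=\mathbf Ee^{\gamma\xi},\qquad \psi(s)=\mathbf Es^{\tau},\qquad x\wedge t=\min\{x,t\}.$$

A distribution on $[0,\infty)$ is *light-tailed* if it has a finite exponential moment of some positive order, and *heavy-tailed* if it has none.

Our subject is the equality

$$\liminf_{x\to\infty}\frac{\overline{F^{*\tau}}(x)}{\overline F(x)}=\mathbf E\tau. \tag{1}$$

Rudin [7] established it when $\mathbf E\xi^p=\infty$ and $\mathbf E\tau^p<\infty$ for some positive integer $p$. Foss and Korshunov [4] reached all heavy-tailed $F$ in the case $\tau\equiv2$. The general statement is Theorem 2 of Denisov, Foss and Korshunov [2].

**Theorem 1.** *If $F$ is heavy-tailed and $\tau$ is light-tailed, then* (1) *holds.*

The proof in [2] has two stages. An infinite induction first produces a concave function $h$ with $\mathbf Ee^{h(\xi)}\le1+\delta$ and $\mathbf E\xi e^{h(\xi)}=\infty$. The tails are then compared by means of the test functions $(x\wedge t)e^{h(x)\wedge bx}$. Every proof known to us rests on the construction of such a subadditive or concave function; see also [3], [4] and [5, Chapter 2].

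The proof in Section 3 needs neither stage. It uses the function $e^{\gamma(x\wedge t)}$, with $t$ chosen by the intermediate value theorem so that $\mathbf Ee^{\gamma(\xi\wedge t)}$ equals a given $s>1$. The corresponding moment of $S_\tau$ is then at most $\psi(s)$. As $\gamma\downarrow0$ with $s$ fixed, bounded intervals cease to contribute to these moments, and only the tails remain.

The closest earlier argument is the infinite-mean case of [4, Lemma 5], which integrates the inequality $(\xi_1+\xi_2)\wedge t\le\xi_1\wedge t+\xi_2\wedge t$. Ours is an exponential version of it. Exponential moments of truncated summands are familiar from Fuk and Nagaev [6], and a moment is tuned to a prescribed value at every step of the induction in [2, Lemma 2]. What is new here is that one such tuning is enough.

Next, put $\widehat\gamma=\sup\{\gamma:\varphi(\gamma)<\infty\}$ and $\widehat\varphi=\lim_{\gamma\uparrow\widehat\gamma}\varphi(\gamma)$. The following statement combines Theorem 3 and Lemma 4 of [2]. It concerns a question that goes back to Chover, Ney and Wainger [1].

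**Theorem 2.** *Suppose that $\widehat\varphi<\infty$ and that $\psi(\widehat\varphi+\varepsilon)<\infty$ for some $\varepsilon>0$. Then*

$$\liminf_{x\to\infty}\frac{\overline{F^{*\tau}}(x)}{\overline F(x)}\le\mathbf E\tau\widehat\varphi^{\,\tau-1}\le\limsup_{x\to\infty}\frac{\overline{F^{*\tau}}(x)}{\overline F(x)}.$$

*In particular, if the ratio has a limit in $(0,\infty]$, this limit is $\mathbf E\tau\widehat\varphi^{\,\tau-1}$.*

Theorem 2 is proved in Section 4. Sections 5–7, on which the two theorems do not depend, give further uses of the method. They treat heavy-tailed $\tau$, Rudin's theorem for real $p$, and infinitely divisible laws. The auxiliary criterion of [2, Theorem 4] is neither used nor reproved; the consequences drawn from it in [2] are obtained here directly.

## 2. Preliminary result

The easy half of (1) is due to Rudin [7]. We include the usual argument.

**Lemma 1.** *For all $F$ and $\tau$, the lower limit in* (1) *is at least $\mathbf E\tau$.*

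**Proof.** For $1\le i\le n$, the events

$$\{\xi_i>x,\ \xi_j\le x\text{ for all }j\le n,\ j\ne i\} \tag{2}$$

are disjoint, and each implies $S_n>x$. Hence

$$\frac{\overline{F^{*\tau}}(x)}{\overline F(x)}\ge\sum_{n\ge1}n\,\mathbf P\{\tau=n\}\,\mathbf P\{\xi\le x\}^{n-1},$$

and the sum increases to $\mathbf E\tau$ as $x\to\infty$. $\square$

We also recall that, by Fubini's theorem, for any random variable $X\ge0$, any $\gamma\ge0$ and any $t\in[0,\infty]$,

$$\mathbf Ee^{\gamma(X\wedge t)}-1=\int_0^t\gamma e^{\gamma x}\,\mathbf P\{X>x\}\,dx. \tag{3}$$

## 3. Proof of Theorem 1

Let $c\ge0$ and $a>0$ be such that

$$\overline{F^{*\tau}}(x)\ge c\overline F(x)\qquad\text{for all }x\ge a. \tag{4}$$

By Lemma 1, it is enough to show that $c\le\mathbf E\tau$.

Fix $s>1$ with $\psi(s)<\infty$, and let $\gamma>0$ satisfy $e^{\gamma a}<s$. The function $t\mapsto\mathbf Ee^{\gamma(\xi\wedge t)}$ is continuous and is less than $s$ at $t=a$. It tends to infinity because $F$ is heavy-tailed. So there is a $t>a$ with

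$$\mathbf Ee^{\gamma(\xi\wedge t)}=s. \tag{5}$$

Since $S_n\wedge t\le\xi_1\wedge t+\cdots+\xi_n\wedge t$, independence gives

$$\mathbf Ee^{\gamma(S_n\wedge t)}\le s^n,\qquad\text{and therefore}\qquad\mathbf Ee^{\gamma(S_\tau\wedge t)}\le\psi(s). \tag{6}$$

By (3)–(6),

$$\psi(s)-1\ge\int_a^t\gamma e^{\gamma x}\,\overline{F^{*\tau}}(x)\,dx\ge c\int_a^t\gamma e^{\gamma x}\,\overline F(x)\,dx=c\bigl(s-\mathbf Ee^{\gamma(\xi\wedge a)}\bigr)\ge c\,(s-e^{\gamma a}). \tag{7}$$

The two ends of (7) do not involve $t$. Letting first $\gamma\downarrow0$ and then $s\downarrow1$, we obtain

$$c\le\frac{\psi(s)-1}{s-1}\longrightarrow\psi'(1)=\mathbf E\tau.\qquad\square$$

## 4. Convergent ratios of tails

**Proof of Theorem 2.** As $F$ has unbounded support, $\widehat\varphi<\infty$ forces $\widehat\gamma<\infty$. By monotone convergence, $\widehat\varphi=\varphi(\widehat\gamma)$.

*The lower limit.* Assume (4) and put $\Delta(x)=\overline{F^{*\tau}}(x)-c\overline F(x)$. Fix $s\in(\widehat\varphi,\widehat\varphi+\varepsilon)$. For each $\gamma>\widehat\gamma$ we have $\varphi(\gamma)=\infty$, so (5) has a solution $t=t(\gamma)$. By (3) and (6),

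$$\int_0^{t(\gamma)}\gamma e^{\gamma x}\Delta(x)\,dx\le\psi(s)-1-c(s-1).$$

Let $\gamma\downarrow\widehat\gamma$. Then $t(\gamma)\to\infty$, because for every fixed $T$,

$$\mathbf Ee^{\gamma(\xi\wedge T)}\to\mathbf Ee^{\widehat\gamma(\xi\wedge T)}\le\widehat\varphi<s.$$

The integrand is uniformly bounded on $[0,a]$ and non-negative beyond $a$. Fatou's lemma and (3) therefore give

$$\psi(\widehat\varphi)-1-c(\widehat\varphi-1)=\int_0^\infty\widehat\gamma e^{\widehat\gamma x}\Delta(x)\,dx\le\psi(s)-1-c(s-1).$$

Thus $c\le(\psi(s)-\psi(\widehat\varphi))/(s-\widehat\varphi)$. As $s\downarrow\widehat\varphi$, this bound tends to $\psi'(\widehat\varphi)=\mathbf E\tau\widehat\varphi^{\,\tau-1}$.

*The upper limit.* This part is Lemma 1 with an exponential weight, and follows the idea of [2, Lemma 3]. Suppose that $\overline{F^{*\tau}}(x)\le C\overline F(x)$ for all large $x$. The identity

$$\mathbf E\{e^{\widehat\gamma X};X>x\}=e^{\widehat\gamma x}\mathbf P\{X>x\}+\int_x^\infty\widehat\gamma e^{\widehat\gamma y}\,\mathbf P\{X>y\}\,dy,$$

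applied to $S_\tau$ and to $\xi$, gives the first inequality below for all large $x$. The events (2) give the second:

$$C\ge\frac{\mathbf E\{e^{\widehat\gamma S_\tau};S_\tau>x\}}{\mathbf E\{e^{\widehat\gamma\xi};\xi>x\}}\ge\sum_{n\ge1}n\,\mathbf P\{\tau=n\}\bigl(\mathbf E\{e^{\widehat\gamma\xi};\xi\le x\}\bigr)^{n-1}.$$

The sum increases to $\mathbf E\tau\widehat\varphi^{\,\tau-1}$ as $x\to\infty$. $\square$

## 5. Heavy-tailed counting variables

The choice $s=e^{\gamma K}$ in (5) leads to a bound that asks nothing of $\tau$ beyond a finite mean.

**Theorem 3.** *Let $F$ be heavy-tailed with finite mean $m$, and let $\mathbf E\tau<\infty$. Then, for every $K>m$,*

$$\liminf_{x\to\infty}\frac{\overline{F^{*\tau}}(x)-\mathbf P\{K\tau>x\}}{\overline F(x)}\le\mathbf E\tau.$$

*In particular,* (1) *holds if $\mathbf P\{K\tau>x\}=o(\overline F(x))$ for some $K>m$.*

The last assertion is Theorem 1 of [3], where it is derived from several constructions of concave functions.

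**Proof.** Suppose that $\Delta(x)=\overline{F^{*\tau}}(x)-\mathbf P\{K\tau>x\}-c\overline F(x)$ is non-negative for all large $x$. For $\gamma>0$, let $t=t(\gamma)$ solve (5) with $s=e^{\gamma K}$. By (3), this means that

$$\int_0^{t}e^{\gamma x}\,\overline F(x)\,dx=\frac{e^{\gamma K}-1}{\gamma}.$$

As $\gamma\downarrow0$, the right-hand side tends to $K$, while the integral over any fixed interval $[0,T]$ has a limit not exceeding $m<K$. Hence $t(\gamma)\to\infty$.

The moment $\mathbf Ee^{\gamma(S_n\wedge t)}$ is at most $e^{\gamma t}$ and, by (6), at most $e^{\gamma Kn}$. Consequently $\mathbf Ee^{\gamma(S_\tau\wedge t)}\le\mathbf Ee^{\gamma(K\tau\wedge t)}$, and (3) yields

$$\int_0^{t(\gamma)}e^{\gamma x}\Delta(x)\,dx\le-c\,\frac{e^{\gamma K}-1}{\gamma}.$$

Letting $\gamma\downarrow0$ and using Fatou's lemma as in Section 4, we get

$$m\mathbf E\tau-K\mathbf E\tau-cm=\int_0^\infty\Delta(x)\,dx\le-cK.$$

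Since $K>m$, it follows that $c\le\mathbf E\tau$. The last assertion now follows from Lemma 1. $\square$

## 6. Power moments

Replacing the exponential by a power gives Rudin's theorem, in the form stated in [2, Theorem 1].

**Theorem 4.** *If $\mathbf E\xi^p=\infty$ and $\mathbf E\tau^p<\infty$ for some real $p\ge1$, then* (1) *holds.*

**Proof.** Put $v(y)=(1+y)^p-1$. This function is convex, and differentiation shows that $v(ny)\le n^pv(y)$ for $n\ge1$ and $y\ge0$. Hence, for $y_1,\ldots,y_n\ge0$,

$$1+v\Bigl(\sum_i y_i\Bigr)\le\prod_i\bigl(1+v(y_i)\bigr),\qquad v\Bigl(\sum_i y_i\Bigr)\le n^{p-1}\sum_i v(y_i). \tag{8}$$

Assume (4), fix $s>1$, and let $\gamma>0$ satisfy $v(\gamma a)<s-1$. Since $\mathbf E\xi^p=\infty$, there is a $t>a$ with $\mathbf Ev(\gamma(\xi\wedge t))=s-1$. Integrate (4) over $[a,t]$ against $\gamma v'(\gamma x)\,dx$, and apply (8) with $y_i=\gamma(\xi_i\wedge t)$. This gives

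$$c\bigl(s-1-v(\gamma a)\bigr)\le\mathbf Ev(\gamma(S_\tau\wedge t))\le\mathbf E\min\{s^\tau-1,\ \tau^p(s-1)\}.$$

Let $\gamma\downarrow0$, divide by $s-1$, and let $s\downarrow1$. Dominated convergence gives $c\le\mathbf E\min\{\tau,\tau^p\}=\mathbf E\tau$, and Lemma 1 finishes the proof. $\square$

## 7. Infinitely divisible laws

The applications in [2] to random walks, compound Poisson laws and branching processes call on Theorem 2 above. The application to infinitely divisible laws requires an extra light-tailed summand, which is easily accommodated.

**Corollary 1.** *Under the conditions of Theorem 1, for every light-tailed distribution $G$ on $[0,\infty)$,*

$$\liminf_{x\to\infty}\frac{\overline{G*F^{*\tau}}(x)}{\overline F(x)}=\mathbf E\tau.$$

**Proof.** Let $\eta$ have distribution $G$ and be independent of $S_\tau$. The lower bound follows from Lemma 1, since $\eta\ge0$. For the upper bound, repeat Section 3 with $\eta+S_\tau$ in place of $S_\tau$. As $(\eta+S_\tau)\wedge t\le\eta+S_\tau\wedge t$, the left end of (7) becomes $\psi(s)\mathbf Ee^{\gamma\eta}-1$. This tends to $\psi(s)-1$ as $\gamma\downarrow0$, so the conclusion is unchanged. $\square$

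Now let $H$ be a heavy-tailed infinitely divisible law on $[0,\infty)$ with Lévy measure $\nu$. Separating the jumps larger than $1$ gives $H=G*F^{*\tau}$. Here $G$ is light-tailed, $\tau$ is Poisson with mean $\mu=\nu(1,\infty)>0$, and $\overline F(x)=\nu(x,\infty)/\mu$ for $x\ge1$. If $F$ were light-tailed, $H$ would be too. Corollary 1 therefore applies and shows that

$$\liminf_{x\to\infty}\frac{\overline H(x)}{\nu(x,\infty)}=1.$$

So the only possible limit of this ratio is $1$, which is the implication (iv) $\Rightarrow$ (iii) of [2, Theorem 7].

## References

[1] Chover, J., Ney, P. and Wainger, S. (1973). Functions of probability measures. *J. Anal. Math.* **26** 255–302.

[2] Denisov, D., Foss, S. and Korshunov, D. (2008). On lower limits and equivalences for distribution tails of randomly stopped sums. *Bernoulli* **14** 391–404. arXiv:math/0701920.

[3] Denisov, D., Foss, S. and Korshunov, D. (2007). Lower limits for distributions of randomly stopped sums. arXiv:0711.4491.

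[4] Foss, S. and Korshunov, D. (2007). Lower limits and equivalences for convolution tails. *Ann. Probab.* **35** 366–383.

[5] Foss, S., Korshunov, D. and Zachary, S. (2013). *An Introduction to Heavy-Tailed and Subexponential Distributions*, 2nd ed. New York: Springer.

[6] Fuk, D. Kh. and Nagaev, S. V. (1971). Probability inequalities for sums of independent random variables. *Theory Probab. Appl.* **16** 643–660.

[7] Rudin, W. (1973). Limits of ratios of tails of measures. *Ann. Probab.* **1** 982–994.
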